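\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath}
\usepackage{parskip}
\usepackage{hyperref}

\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\Alt}{\mathfrak{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Res}{Res}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title{A short proof that the Barth quintic has Picard number 41}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{14J29; 11G15, 14C22, 14J28}
\keywords{Quintic surface, lines, Picard number, singular K3 surface, ring class field}

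\begin{abstract}
Rams and Sch\"utt proved that Barth's complex quintic surface with 75 lines has Picard number 41. We give a short proof which needs neither a computer nor point counts over finite fields. The lower bound comes from the action of the symmetric group on the lines, and the upper bound from a single cross-ratio on a K3 quotient.
\end{abstract}

\maketitle

\section{Introduction}

Among the quintic surfaces in $\PP_3$ that are invariant under the symmetric group $\Sym_5$, Barth found a smooth one, $S_a$, which carries 75 lines (see \cite{Xie}, \cite{RS}). Rams and Sch\"utt \cite{RS} showed that it has Picard number 41. Both numbers were records for smooth complex quintics until Yu and Zhu \cite{YZ} exhibited a surface with 85 lines and Picard number 43. The purpose of this note is to compute the Picard number of $S_a$ by hand (Theorem \ref{thm}).

In \cite{RS} the lower bound is obtained from the rank of the $75\times 75$ Gram matrix of the lines and from a second Gram matrix on a Godeaux quotient. The upper bound uses an explicit elliptic fibration on a K3 quotient, its primes of bad reduction, point counts modulo 19 and 23, and the Artin--Tate conjecture, following van Luijk \cite{vL} and Kloosterman \cite{Kl}. The surface in \cite{YZ} is also treated by machine computation of a Gram matrix and by reduction of a quotient modulo a prime.

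We keep two ideas from \cite{RS}: the group action splits the transcendental cohomology into four equal pieces, and one piece lives on the K3 quotient by a transposition. We need neither the full Gram matrix nor an equation for the quotient. Apart from textbook material, the only result that we quote is a general theorem of Hulek and Sch\"utt \cite{HS} on fields of definition of K3 surfaces with Picard number 20 (Theorem \ref{thm:HS}).

Section \ref{s:surf} introduces the surface and one orbit of lines on it. In Section \ref{s:lower} a character computation and an estimate of row sums leave only the values 41 and 45 for the Picard number. Section \ref{s:upper} excludes 45, because this value would force a root of $x^4-x^3+1$ into an abelian extension of a quadratic field.

\section{The $\Sym_5$-invariant quintic and its lines}
\label{s:surf}

Write $s_k$ for the power sums and $e_k$ for the elementary symmetric polynomials in $x_0,\dots,x_4$. The group $\Sym_5$ permutes the coordinates and acts on $U=\{s_1=0\}\subset\C^5$ and on $\PP_3=\PP(U)$. Fix any $b\in\C$ with
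\begin{equation}\label{eq:b}
b^4-b^3+1=0,
\end{equation}
and put $a=-2/(b+2)$. The Barth quintic is the surface
\[
S=S_a=\left\{\tfrac56\, a\, s_2s_3+s_5=0\right\}\subset\PP(U).
\]
On $U$, Newton's identities read $s_2=-2e_2$, $s_3=3e_3$ and $s_5=5(e_5-e_2e_3)$. Hence $S$ is the zero locus of
\begin{equation}\label{eq:f}
f=(b+2)\,e_5-b\,e_2e_3=\tfrac15(b+2)\,s_5+2e_2e_3 .
\end{equation}

As noted in \cite{RS}, the equation becomes very simple modulo 2, and this shows that $S$ is smooth. Indeed $b$ is a unit, so modulo a prime above 2 we obtain $\{s_1=s_5=0\}$. At a singular point of this surface all $x_i^4$ would agree. In characteristic 2 all $x_i$ would then agree, contradicting $s_1=0$.

\begin{Lemma}\label{lem:galois}
The number $b$ has degree 4 over $\Q$ and does not lie in any abelian extension of a quadratic field.
\end{Lemma}

\begin{proof}
The polynomial $x^4-x^3+1$ is irreducible modulo 2. Modulo 3 its irreducible factors are $x+1$ and $x^3+x^2-x+1$. So its Galois group contains a 4-cycle and a 3-cycle, and equals $\Sym_4$. Over a quadratic field $K$ the Galois group still contains $\Alt_4$, so it is transitive and non-abelian. An abelian extension of $K$ containing $b$ would contain all four roots by transitivity, which is impossible.
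\end{proof}

The polynomials $e_3$ and $e_5$ vanish at $(x,-x,y,-y,0)$. Permuting the coordinates, we obtain 15 lines on $S$, which we call the \emph{base lines}. The other 60 lines found by Barth are the translates of
\begin{equation}\label{eq:line}
\ell=\bigl\{\,(z+b:-z:bz+1:-b(z+1):-1)\ \bigm|\ z\in\PP_1\bigr\}.
\end{equation}

\begin{Lemma}\label{lem:line}
The line $\ell$ lies on $S$. Its stabiliser in $\Sym_5$ is generated by the involution $\tau=(02)(14)$.
\end{Lemma}

\begin{proof}
Equation \eqref{eq:b} can be written in either of the forms
\[
b^2(b+2)=(1+b^2)^2,\qquad (1+b^2)(1+b-b^2)=b+2 .
\]
Substituting \eqref{eq:line} and using the first form, we find
\begin{align*}
e_2&=-(1+b^2)(z^2+1)-b(b+2)z=-b^{-1}(1+b^2)(z+b)(bz+1),\\
e_3&=b(1+b-b^2)\,z(z+1),\\
e_5&=-b\,z(z+1)(z+b)(bz+1).
\end{align*}
By the second form, $f$ vanishes on $\ell$.

The involution $\tau$ acts on $\ell$ by $z\mapsto 1/z$. Conversely, let $g\in\Sym_5$ preserve $\ell$ and act on it by the M\"obius transformation $\gamma$. Then $\gamma$ permutes the zeroes $0,-1,\infty$ of $e_3$, so it has rational coefficients. It also permutes the zeroes $-b,-1/b$ of $e_2$. Since $b$ satisfies no quadratic equation over $\Q$, this forces $\gamma(z)=z$ or $\gamma(z)=1/z$ identically. Finally, $\gamma$ determines $g$, because the five coordinates vanish at five distinct points of $\ell$.
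\end{proof}

We can now state the result of \cite[Theorem 2.2]{RS}.

\begin{Theorem}\label{thm}
The complex quintic $S_a$ has Picard number $\rho(S_a)=41$.
\end{Theorem}

The inequality $\rho(S)\geq 41$ is proved in Section \ref{s:lower}, and the opposite inequality in Section \ref{s:upper}.

\section{Lower bound -- characters and row sums}
\label{s:lower}

Let $T(S)$ be the orthogonal complement of $\NS(S)\otimes\Q$ in $H^2(S,\Q)$. Let $W$ be the standard 4-dimensional representation of $\Sym_5$ over $\Q$, tensored with the sign character. It is absolutely irreducible, with character
\[
\chi_W(g)=\sgn(g)\,\bigl(\#\{i\mid g(i)=i\}-1\bigr).
\]
The holomorphic 2-forms on $S$ are the residues $\Res(u\,\Omega/f)$, where $u$ is a linear form on $U$ and $\Omega$ is the usual generator of $H^0(K_{\PP_3}(4))$. Since $g^*\Omega=\sgn(g)\,\Omega$, we have $H^{2,0}(S)\cong W\otimes\C$.

It follows that all other isotypic components of $H^2(S,\Q)$ are of type $(1,1)$. They are therefore algebraic, by the Lefschetz theorem on $(1,1)$-classes. As $b_2(S)=53$, we obtain
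\begin{equation}\label{eq:k}
T(S)\cong W^{k},\qquad \rho(S)=53-4k
\end{equation}
for some integer $k$. Here $k\geq2$, because $T(S)\otimes\C$ contains $H^{2,0}(S)\oplus H^{0,2}(S)$. To bound $k$ from above, we count the copies of $W$ in the cohomology and then those spanned by lines. The first count is an instance of a standard calculation; see \cite{Ch} for a general formula.

\begin{Lemma}\label{lem:char}
In $H^2(S,\Q)$ the trivial representation has multiplicity 1, and $W$ has multiplicity 5.
\end{Lemma}

\begin{proof}
By the topological Lefschetz formula, the trace of $g\in\Sym_5$ on $H^2(S,\Q)$ is $\chi_{\rm top}(S^g)-2$. The fixed locus $S^g$ is the disjoint union of the sets $S\cap\PP(U_\zeta)$, where $U_\zeta$ runs through the eigenspaces of $g$ on $U$.

A 5-cycle has no fixed point on $S$, since $e_2=0$ and $e_5\neq0$ at its eigenvectors $(1,\zeta,\dots,\zeta^4)$, where $\zeta^5=1\neq\zeta$.

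Any other $g$ has order prime to 5. Put $m=\dim U_1$, which is one less than the number of cycles of $g$. For $\zeta\neq1$ and $x\in U_\zeta$ we have $f(x)=f(gx)=\zeta^5f(x)$, so $\PP(U_\zeta)\subset S$. Together these eigenspaces contribute $4-m$ to the Euler number. At a non-zero $x\in U_1$ the linear form $df_x$ is non-zero and $g$-invariant, so its restriction to $U_1$ is non-zero. Hence $S\cap\PP(U_1)$ is a smooth quintic hypersurface in $\PP_{m-1}$. Its Euler number is $55,-10,5,0$ for $m=4,3,2,1$ respectively. This gives the following table.
\[
\begin{array}{c|ccccccc}
\text{cycle type} & 1 & (2) & (2,2) & (3) & (4) & (3,2) & (5)\\
\hline
\text{size of class} & 1 & 10 & 15 & 20 & 30 & 20 & 24\\
\text{trace on } H^2 & 53 & -11 & 5 & 5 & 1 & 1 & -2\\
\chi_W & 4 & -2 & 0 & 1 & 0 & 1 & -1
\end{array}
\]
The two multiplicities are
\[
\frac{53-110+75+100+30+20-48}{120}=1,\qquad
\frac{212+220+100+20+48}{120}=5. \qedhere
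\]
\end{proof}

\begin{Lemma}\label{lem:lower}
The classes of the translates of $\ell$ span a representation containing $W^2$. Consequently $k\leq3$, that is, $\rho(S)\geq41$.
\end{Lemma}

\begin{proof}
Let $M$ be the $\Q$-vector space with the 60 translates of $\ell$ as basis. By Lemma \ref{lem:line} and Frobenius reciprocity, $W$ occurs in $M$ with multiplicity
\[
\dim W^\tau=\tfrac12(4+0)=2 .
\]
We shall show that the isotypic component $M_W\cong W^2$ injects into $\NS(S)\otimes\Q$. For this we compare two $60\times60$ matrices acting on $M$.

The first is the Gram matrix $\Gamma$ of the lines. Its diagonal entries are $-3$ by adjunction, and its other entries are 0 or 1. The sum of the 60 lines is invariant and has degree 60. By Lemma \ref{lem:char}, its class is therefore 12 times the hyperplane class. Thus each row of $\Gamma$ has sum 12.

The second is the matrix $\Theta$ of the sum of the ten transpositions. By Schur's lemma it acts on $M_W$ as the scalar $10\cdot(-2)/4=-5$. For each transposition $t$, the line $t\ell$ differs from $\ell$ by Lemma \ref{lem:line}. It meets $\ell$, because $\ell$ meets the plane fixed pointwise by $t$. Two distinct transpositions give the same line only if their product is $\tau$, that is, only for the pair $(02),(14)$. By symmetry, the non-zero entries in each row of $\Theta$ are eight 1's and one 2, and they all occur in places where $\Gamma$ has the entry 1.

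Now put $N=\Gamma+3I-\Theta$. Each row of $N$ has sum $12+3-10=5$, and its only negative entry is a single $-1$. So the absolute values of the entries in each row add up to 7. Hence every eigenvalue of $N$ has absolute value at most 7. If $v\in M_W$ maps to zero in $\NS(S)\otimes\Q$, then $\Gamma v=0$ and
\[
Nv=3v-\Theta v=8v .
\]
Therefore $v=0$. By Lemma \ref{lem:char} we conclude that $k\leq5-2=3$.
\end{proof}

\section{Upper bound -- a cross-ratio on the K3 quotient}
\label{s:upper}

\subsection{The quotient}

It remains to exclude $k=2$. Following \cite{RS}, we divide by a transposition. We choose $\iota=(34)$ and write $X$ for the minimal resolution of $S/\iota$.

\begin{Lemma}\label{lem:K3}
The surface $X$ is a K3 surface with $\rho(X)=22-k$.
\end{Lemma}

\begin{proof}
As in the proof of Lemma \ref{lem:char}, the fixed locus of $\iota$ consists of the smooth curve $B=S\cap\{x_3=x_4\}$ and the point
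\[
O=(0:0:0:1:-1).
\]
So $S/\iota$ is smooth except for one node, the image of $O$. Let $E\subset X$ be the exceptional curve. The 2-form $\Res((x_3-x_4)\Omega/f)$ is $\iota$-invariant, and its divisor is exactly the ramification curve $B$. It therefore descends to a nowhere vanishing 2-form on $X\setminus E$. Since the resolution of a node is crepant, $K_X$ is trivial. Moreover $q(X)\leq q(S)=0$, so $X$ is a K3 surface.

There is an isomorphism of Hodge structures $H^2(X,\Q)\cong H^2(S,\Q)^\iota\oplus\Q[E]$. Since $\dim W^\iota=\frac12(4-2)=1$, it gives $22-\rho(X)=\dim T(S)^\iota=k$.
\end{proof}

\subsection{Cross-ratios on singular K3 surfaces}

A complex K3 surface is called \emph{singular} if it has Picard number 20. The discriminant $d$ of its N\'eron--Severi lattice is then negative. The associated ring class field $H(d)\subset\C$ is a finite abelian extension of $\Q(\sqrt d)$ \cite[\S9]{Cox}. The role of this field for divisors on singular K3 surfaces was discovered by Elkies and Sch\"utt (see \cite{Sch}, \cite{ES}). We use the following result, which rests on the description of these surfaces by elliptic curves with complex multiplication \cite{SI}.

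\begin{Theorem}[Hulek--Sch\"utt {\cite[Theorem 2.4]{HS}}]\label{thm:HS}
Every singular K3 surface of discriminant $d$ has a model over $H(d)$ such that the absolute Galois group of $H(d)$ acts trivially on the geometric N\'eron--Severi group.
\end{Theorem}

\begin{Corollary}\label{cor:cross}
Let $C_0,\dots,C_4$ be smooth rational curves on a singular K3 surface $Y$ of discriminant $d$. Suppose that $C_0\cap C_i$ is a single point $P_i$ for $i=1,\dots,4$, and that these four points are distinct. Then their cross-ratio on $C_0$ lies in $H(d)$.
\end{Corollary}

\begin{proof}
Through the model of Theorem \ref{thm:HS}, each $\sigma\in\Aut(\C/H(d))$ acts on $Y$, and it acts trivially on $\NS(Y)$. Thus $\sigma(C_i)$ is an irreducible curve with $\sigma(C_i).C_i=C_i^2=-2<0$, so $\sigma(C_i)=C_i$. It follows that $\sigma$ induces a $\sigma$-semilinear automorphism of $C_0\cong\PP_1$ which fixes $P_1,\dots,P_4$. Hence $\sigma$ fixes their cross-ratio. The fixed field of $\Aut(\C/H(d))$ is $H(d)$.
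\end{proof}

\subsection{Five rational curves on $X$}

\begin{Proposition}\label{prop}
The K3 surface $X$ is not singular, that is, $\rho(X)\neq20$.
\end{Proposition}

\begin{proof}
The projection $p=(x_0:x_1:x_2)$ with centre $O$ is $\iota$-invariant, so on $S$ it factors as
\[
S\setminus\{O\}\longrightarrow X\setminus E\longrightarrow\PP_2 .
\]
We consider five lines on $S$: the line $\ell$, three base lines and one translate of $\ell$. The table lists their images under $p$ and the values $z_i$ of the parameter in \eqref{eq:line} at which they meet $\ell$.
\[
\begin{array}{c|l|c|c}
i & \text{line } L_i & \text{equation of } p(L_i) & z_i\\
\hline
0 & \ell & x_0+(1-b^2)x_1-bx_2=0 & \\
1 & \{x_4=x_0+x_1=0\} & x_0+x_1=0 & \infty\\
2 & \{x_1=x_0+x_3=0\} & x_1=0 & 0\\
3 & \{x_3=x_0+x_2=0\} & x_0+x_2=0 & -1\\
4 & (01)\,\ell & (1-b^2)x_0+x_1-bx_2=0 & -b/2
\end{array}
\]
None of the $L_i$ passes through $O$. Hence $p$ embeds each of them into $\PP_2$. By the above factorisation, $L_i$ maps isomorphically onto a curve $C_i\subset X\setminus E$, and $C_i$ maps isomorphically onto $p(L_i)$.

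For $i\geq1$ the lines $p(L_0)$ and $p(L_i)$ are distinct, so $C_0\cap C_i$ contains at most one point. It does contain the image of $L_0\cap L_i$. Thus $C_1,\dots,C_4$ each meet $C_0$ in a single point. In the coordinate $-z$ on $C_0\cong\ell$, the four points are
\[
\infty,\quad 0,\quad 1,\quad b/2 .
\]
If $X$ were singular of discriminant $d$, Corollary \ref{cor:cross} would give $b/2\in H(d)$. This contradicts Lemma \ref{lem:galois}.
\end{proof}

\subsection{Proof of Theorem \ref{thm}}

We have $k\in\{2,3\}$ by \eqref{eq:k} and Lemma \ref{lem:lower}. Lemma \ref{lem:K3} and Proposition \ref{prop} show that $k\neq2$. Hence $\rho(S_a)=53-4\cdot3=41$. \qed

\begin{Remark}
The argument determines only the rank of $\NS(S_a)$. A sublattice of index dividing 16 is constructed in \cite{RS}, where the reductions of $S_a$ to positive characteristic are also studied. According to \cite{YZ}, that sublattice is the whole N\'eron--Severi group.
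\end{Remark}

\end{document}
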